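\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Tr}{\mathop{\rm Trace}\nolimits}
\newcommand{\T}{{\cal T}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{theo}{Theorem}[section]

\newenvironment{demo}{\noindent {\it Proof.--} }{\hfill$\square$\medskip}

\begin{document}

\title{A semi-classical inverse problem:\\
recovering the potential from sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{CV}, Yves Colin de Verdi\`ere showed that a generic one well
potential $V$ can be recovered, up to translation and reflection, from the
eigenvalues of $-\hbar^2\frac{d^2}{dx^2}+V$ known modulo $o(\hbar^2)$. This
is the main result (Theorem 5.1) of that paper. It followed the recovery of
the Taylor expansion of $V$ in \cite{CG}, and it has a forerunner in
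Gurarie's work on surfaces of revolution \cite{Gur}. Here we give a proof
which uses no microlocal analysis. The extension to several wells, also
found in \cite{CV}, is not considered.

The difficulty is to identify the second term in the expansion of
$\Tr f(\hat H)$. The first term, given by Weyl's law, sees only the width of
the well at each height. In \cite{CV}, the second term comes from the
Bohr-Sommerfeld rules to all orders \cite{CV2} and the Moyal calculus. The
simplest proof known to us is due to Guillemin and Wang
\cite[Sections 2--4]{GW}. They start from the pseudo-differential functional
calculus and solve a recursion for the symbol of $f(\hat H)$ up to second
order. Our proof differs in the following ways:
\begin{itemize}
\item The second term is deduced from the first. The tools are Parseval's
identity, the Feynman-Hellmann formula and the trapezoid rule. No symbol,
parametrix or WKB solution is constructed.
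\item The minimum may be degenerate, or even flat. It is non degenerate in
\cite{GW} and of finite order in \cite{CV}.
\item The self-adjoint extension is arbitrary, even if it creates eigenvalues
localized at the boundary. This is the only purpose of Appendix C, which is
not needed for essentially self-adjoint operators or Dirichlet conditions.
\end{itemize}

Several ideas are borrowed:
\begin{itemize}
\item Harrell and Stubbe \cite{HS1,HS2} symmetrized the Thomas-Reiche-Kuhn
sum rule and used the {\it sign} of the error in the trapezoid rule to bound
eigenvalues. Stubbe \cite{St} combined this with the Feynman-Hellmann formula
to prove that $\hbar\Tr f(\hat H)$ is monotone in $\hbar$ when $f'$ is
concave. The step we add, which we have not seen elsewhere, is to
{\it evaluate} that error by two more sum rules and to integrate in $\hbar$.
\item The resulting two-term formula is the one in \cite{GW}. Its inversion by
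Abel's transform follows \cite{CV} and \cite{GW}. As in \cite{GW}, the test
functions may vary near the bottom of the well, and this is why no assumption
on the minimum is needed.
\item Appendices A and B use classical arguments: convexity with respect to
the potential, as in \cite{LS}, and Agmon's identity \cite{Ag}.
\end{itemize}

Related inverse problems are surveyed in \cite{DH}.

\section{Some notations}

Let $V$ be a smooth real function on an open interval $I$, with
\[ -\infty<E_0:=\inf V<E_\infty:=\liminf_{x\to\partial I}V(x)~.\]
For each $\hbar>0$, we choose a self-adjoint extension $\hat H$ of
$-\hbar^2\frac{d^2}{dx^2}+V$ on $C_o^\infty(I)$. The choice may depend on
$\hbar$ in any way. The eigenvalues below $E_\infty$ are
$\lambda_1\le\lambda_2\le\cdots$. The next definition is that of \cite{CV}.

\begin{defi}
Numbers $\mu_l(\hbar)$ form a {\rm spectrum of $\hat H$ modulo $o(\hbar^2)$
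below $E$} if, for each $F<E$,
\[ \sum_{\lambda_l\le F}|\lambda_l-\mu_l|^2=o(\hbar^3)~.\]
\end{defi}

We write $\T_F$ for the space of smooth real functions on $\R$ which vanish
on $[F,+\infty[$ and are constant near $-\infty$. For $f\in\T_F$ with
$F<E_\infty$, put
\[ A_V(f)=\iint f(\xi^2+V(x))\,dx\,d\xi~,\qquad
B_V(f)=\iint V'(x)^2f'''(\xi^2+V(x))\,dx\,d\xi~.\]

\section{The Theorem for a single well}

\begin{theo}\label{theo:main}
Let $E_0<E\le E_\infty$ and $U=\{x\,|\,V(x)<E\}$. We assume:
\begin{enumerate}
\item {\bf One well:} $U$ is an interval. It contains a point $x_0$ such
that, in $U$, $V'<0$ to the left of $x_0$ and $V'>0$ to the right.
\item {\bf Symmetry defect:} if two points $x_1<x_2$ of $U$ satisfy
$V^{(n)}(x_1)=(-1)^nV^{(n)}(x_2)$ for all $n\ge0$, then $V|_U$ is even with
respect to $x_0$.
\end{enumerate}
Then a spectrum modulo $o(\hbar^2)$ below $E$, given along a sequence of
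values of $\hbar$ tending to $0$, determines $V|_U$ up to $V(x)\to V(c\pm x)$.

More precisely, let $\tilde V$ be a potential on an interval $\tilde I$
satisfying Assumption 1 with the same $E$. If the same numbers $\mu_l(\hbar)$
form such a spectrum for both operators, then some map $x\mapsto c\pm x$
sends $\tilde U$ onto $U$, and $\tilde V(x)=V(c\pm x)$ on $\tilde U$.
\end{theo}

These are Assumptions 1 and 3 of \cite[Theorem 5.1]{CV}; Assumption 2 there
has been dropped. The set $U$ is the interior of the interval called $I_E$ in
\cite{CV}, and the values of $V$ at the end points follow by continuity.

\section{Sum rules and a two-term trace formula}\label{sec:trace}

We first work on the line. Let $W:\R\to\R$ be smooth and equal to $|x|$ for
large $|x|$, and let $K=-\hbar^2\frac{d^2}{dx^2}+W$. In this Section and in
Appendix A, $\lambda_j$ denotes the eigenvalues of $K$. They are simple, and
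the real normalized eigenfunctions $u_j$ form a basis of $L^2(\R)$. The $u_j$
are in the Schwartz class, since they are Airy functions near infinity.

\begin{theo}\label{theo:trace}
For $f\in\T_F$, we have
\[ 2\pi\hbar\Tr f(K)=A_W(f)+\frac{\hbar^2}{12}B_W(f)+o(\hbar^2)~.\]
\end{theo}

The idea is that $B_W(f)$ gives the {\it leading} term of the
$\hbar$-derivative of the left-hand side. So the only asymptotic result we
need is the one-term Weyl law, in the following form (see Appendix A).

\begin{lemm}\label{lemm:weyl}
If $\phi\in\T_F$ and $w$ is real, bounded and continuous, then
\[ \lim_{\hbar\to0}2\pi\hbar\sum_j\phi(\lambda_j)\langle wu_j,u_j\rangle
=\iint w(x)\phi(\xi^2+W(x))\,dx\,d\xi~.\]
Moreover, the number of $\lambda_j\le F$ is $O(\hbar^{-1})$.
\end{lemm}

Put $p_{jk}=\hbar\langle u_j',u_k\rangle$ and
$\omega_{jk}=\lambda_k-\lambda_j$. Both are antisymmetric in $(j,k)$.

\begin{lemm}\label{lemm:rules} {\bf (Sum rules)}
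With absolutely convergent sums over $k\ne j$,
\begin{align}
\sum_k p_{jk}^2\,\omega_{jk}^{-1}&=\frac14~,\label{s1}\\
\sum_k p_{jk}^2&=\frac\hbar2\,\frac{d\lambda_j}{d\hbar}~,\label{s2}\\
\sum_k p_{jk}^2\,\omega_{jk}^2&=\hbar^2\|W'u_j\|^2~,\label{s3}\\
\sum_k p_{jk}^2\,\omega_{jk}^4&=O(\hbar^4)\quad
\mbox{uniformly for }\lambda_j\le F~.\label{s4}
\end{align}
\end{lemm}

\begin{demo}
Each rule is an instance of Parseval's identity. From
$(K-\lambda_j)(xu_j)=-2\hbar^2u_j'$, we get
$\omega_{jk}\langle xu_j,u_k\rangle=-2\hbar p_{jk}$. Expanding
$\langle xu_j,\hbar u_j'\rangle=-\hbar/2$ in the basis $u_k$ then gives
(\ref{s1}).

The sum in (\ref{s2}) is $\|\hbar u_j'\|^2$. By the Feynman-Hellmann formula
\cite[Chapter VII]{Ka}, the simple eigenvalue $\lambda_j$ is a smooth function
of $\hbar>0$ with derivative $2\hbar\|u_j'\|^2$.

From $(K-\lambda_j)u_j'=-W'u_j$, we get
$\omega_{jk}p_{jk}=-\hbar\langle W'u_j,u_k\rangle$. This gives (\ref{s3}),
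and it shows that the sum in (\ref{s4}) equals
\[ \hbar^2\|(K-\lambda_j)(W'u_j)\|^2=\hbar^6\|2W''u_j'+W'''u_j\|^2~.\]
This is $O(\hbar^4)$, because $\|\hbar u_j'\|^2\le F-\min W$.
\end{demo}

\noindent{\it Proof of Theorem \ref{theo:trace}.--} Let
\[ Q=\frac{d}{d\hbar}\bigl(\hbar\Tr f(K)\bigr)
-\frac{\hbar^2}{6}\sum_jf'''(\lambda_j)\|W'u_j\|^2~.\]
Locally in $\hbar$, only finitely many $j$ contribute. By (\ref{s1}),
(\ref{s2}) and (\ref{s3}),
\[ Q=\sum_{j\ne k}p_{jk}^2\left(\frac{4f(\lambda_j)}{\omega_{jk}}
+2f'(\lambda_j)-\frac{\omega_{jk}^2}{6}f'''(\lambda_j)\right)~.\]
We exchange $j$ and $k$ and take the mean of the two expressions. This gives
$Q=\sum_{j\ne k}p_{jk}^2\,r(\lambda_j,\lambda_k)$, where
\[ r(s,t)=f'(s)+f'(t)-2\,\frac{f(t)-f(s)}{t-s}
-\frac{(t-s)^2}{12}\bigl(f'''(s)+f'''(t)\bigr)~.\]
This is the remainder in the corrected trapezoid rule for $\int_s^tf'$. It
vanishes if $f$ is replaced by a polynomial of degree at most $4$, as one
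checks on the powers of $y-\frac{s+t}{2}$. Since $f^{(5)}$ is bounded,
Taylor's formula gives $|r(s,t)|\le C(t-s)^4$. Also, $r(s,t)=0$ when both $s$
and $t$ exceed $F$. Hence, by (\ref{s4}),
\[ |Q|\le2C\sum_{\lambda_j\le F}\ \sum_kp_{jk}^2\,\omega_{jk}^4=O(\hbar^3)~.\]
Lemma \ref{lemm:weyl}, with $\phi=f'''$ and $w=W'^2$, now yields
\[ \frac{d}{d\hbar}\bigl(2\pi\hbar\Tr f(K)\bigr)
=\frac{\hbar}{6}B_W(f)+o(\hbar)~.\]
The same Lemma, with $\phi=f$ and $w=1$, shows that $2\pi\hbar\Tr f(K)$ tends
to $A_W(f)$. We conclude by integrating from $0$ to $\hbar$.
\hfill$\square$\medskip

Low eigenvalues hardly depend on the potential outside the well, so the
formula passes to $\hat H$. The following statement is proved in Appendix B.

\begin{lemm}\label{lemm:local}
Let $V$ satisfy Assumption 1 and let $E_0<F<E$. Then $\hat H$ has
$O(\hbar^{-1})$ eigenvalues in $]-\infty,F]$. There are at most four numbers
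$e_i(\hbar)<F$, the {\rm boundary states}, such that for all $f\in\T_F$
\begin{equation}\label{equ:trace}
2\pi\hbar\Tr f(\hat H)=A_V(f)+2\pi\hbar\sum_if(e_i)
+\frac{\hbar^2}{12}B_V(f)+o(\hbar^2)~.
\end{equation}
There is no boundary state if $\hat H$ is the Friedrichs extension, and in
particular if the operator is essentially self-adjoint.
\end{lemm}

\begin{rem}
We differentiated in $\hbar$ only for the auxiliary operator $K$. The
operator $\hat H$ and its spectrum need only be given along a sequence.
\end{rem}

\section{The proof of Theorem \ref{theo:main}}

Objects attached to $\tilde V$ carry a tilde. We fix any $F<E$ larger than
$E_0$ and $\tilde E_0$.

\subsection{From the spectrum to $A_V$ and $B_V$}\label{sec:read}

Choose $F<F_1<F_2<E$, and let $L$ be the first index with $\mu_L>F_1$. We
claim that, for $f\in\T_F$,
\begin{equation}\label{equ:data}
2\pi\hbar\sum_{l<L}f(\mu_l)=2\pi\hbar\Tr f(\hat H)+o(\hbar^2)~.
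\end{equation}
Indeed, for small $\hbar$ there is an eigenvalue in the middle third of
$]F_1,F_2[$, by (\ref{equ:trace}) applied at level $F_2$ to a bump function.
Since $\mu_l-\lambda_l\to0$ uniformly for $\lambda_l\le F_2$, the index $L$
exists and $F<\lambda_L\le F_2$. So
$\Tr f(\hat H)=\sum_{l<L}f(\lambda_l)$ and $L=O(\hbar^{-1})$. By the
Cauchy-Schwarz inequality, $\sum_{l<L}|\lambda_l-\mu_l|=o(\hbar)$, which
proves (\ref{equ:data}).

The left-hand side of (\ref{equ:data}) depends only on the data. By
(\ref{equ:trace}), its limit is $A_V(f)$, so $A_V=A_{\tilde V}$ on $\T_F$.
Without boundary states, the coefficient of $\hbar^2$ gives
$B_V=B_{\tilde V}$ as well. Appendix C shows that this equality still holds
when there are boundary states.

\subsection{From $A_V$ and $B_V$ to the slopes}\label{sec:abel}

For $E_0<y<E$, let $x_-(y)<x_+(y)$ be the two solutions of $V(x)=y$. Let
$s_\pm(y)=|V'(x_\pm(y))|$ be the slopes there, and put
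\[ \alpha=\frac1{s_+}+\frac1{s_-}=x_+'-x_-'~,\qquad\beta=s_++s_-~.\]
Given a smooth function $g$ vanishing on $[F,+\infty[$, define
\[ f(y)=-\frac1\pi\int_\R g'(y+\eta^2)\,d\eta~.\]
In polar coordinates, we find $\int_\R f(y+\xi^2)\,d\xi=g(y)$; this is Abel's
inversion. After a modification of $f$ well below $E_0$ and $\tilde E_0$, we
have $f\in\T_F$ and
\[ A_V(f)=\int g(V)\,dx=\int_{E_0}^Fg\,\alpha\,dy~,\qquad
B_V(f)=\int g'''(V)V'^2\,dx=\int_{E_0}^Fg'''\beta\,dy~.\]
Either $g$ or $g'''$ can be any function in $C_o^\infty(]-\infty,F[)$. Hence
$A_V$ determines $E_0$ and $\alpha$ (recall that $\alpha>0$), and $B_V$
determines $\beta$. Letting $F\to E$, we get $\tilde E_0=E_0$, and
$\tilde\alpha=\alpha$, $\tilde\beta=\beta$ on $]E_0,E[$.

\subsection{From the slopes to $V$}

The function $d=x_+'+x_-'=1/s_+-1/s_-$ is smooth on $]E_0,E[$ and satisfies
$d^2=\alpha^2-4\alpha/\beta$. So $\tilde d^2=d^2$. We claim that $\tilde d=d$
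everywhere or $\tilde d=-d$ everywhere.
\begin{itemize}
\item {\it Suppose $d$ is flat at some $y_1$}, i.e.\ its Taylor series there
is zero. Then $x_++x_-$ equals a constant $c$ to infinite order at $y_1$, so
$V(c-x)-V(x)$ is flat at $x_+(y_1)$. By Assumption 2, $V$ is even. Thus $d=0$
and $\tilde d=0$.
\item {\it Suppose $d$ is nowhere flat.} The sets where $\tilde d-d$ and
$\tilde d+d$ are flat are then closed and disjoint. They cover $]E_0,E[$,
because $(\tilde d-d)(\tilde d+d)=0$ and formal power series have no zero
divisors. By connectedness, one of them is the whole interval.
\end{itemize}
Reflecting $\tilde V$ preserves $\tilde\alpha$ and changes the sign of
$\tilde d$, so we may assume that $\tilde d=d$. Since
\[ x_\pm(y)=x_0+\frac12\int_{E_0}^y\bigl(d(t)\pm\alpha(t)\bigr)\,dt~,\]
we get $\tilde x_\pm-\tilde x_0=x_\pm-x_0$. Hence $\tilde V|_{\tilde U}$ is a
translate of $V|_U$. \hfill$\square$

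\section*{Appendix A: Weyl's law (Lemma \ref{lemm:weyl})}

For a continuous potential $W$ tending to $+\infty$ at infinity, Weyl's law
states that
\[ \lim_{\hbar\to0}2\pi\hbar\,\#\{\lambda_j\le y\}
=2\int(y-W)_+^{1/2}\,dx=\mbox{area}\,\{\xi^2+W\le y\}~.\]
(Subdivide a large segment, impose Dirichlet or Neumann conditions at the
nodes, and replace $W$ by its maximum or minimum on each piece. Counting sines
and cosines gives the lower and upper Riemann sums of the integral; see
\cite[Section XIII.15]{RS}.) Integrating against $-\Phi'(y)\,dy$, we get
\begin{equation}\label{equ:weyl}
\lim_{\hbar\to0}2\pi\hbar\Tr\Phi(K)=\iint\Phi(\xi^2+W)\,dx\,d\xi
\end{equation}
for every $C^1$ function $\Phi$ vanishing near $+\infty$.

Suppose that $\Phi$ is also convex, and put $w_j=\langle wu_j,u_j\rangle$. We
compute the trace in the basis $u_j$ and use Jensen's inequality. For real
$s$,
\[ \Tr\Phi(K+sw)\ge\sum_j\Phi(\lambda_j+sw_j)
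\ge\Tr\Phi(K)+s\sum_j\Phi'(\lambda_j)w_j~.\]
Multiply by $2\pi\hbar$ and apply (\ref{equ:weyl}) to $W+sw$ and to $W$. Then
divide by $s$, and let $s\to0^+$ and $s\to0^-$. This proves the Lemma for
$\phi=\Phi'$.

A general $\phi\in\T_F$ is the derivative of $\Phi(y)=-\int_y^\infty\phi$.
For $M$ large, $\Phi$ is the difference of the two convex functions
$\Phi+M(F+1-y)_+^3$ and $M(F+1-y)_+^3$, and the Lemma follows.
\hfill$\square$

\section*{Appendix B: from the line to the interval (Lemma \ref{lemm:local})}

Fix $G\in\,]F,E[$ and let $J=\{V<G\}$. Choose $W$ as in Section
\ref{sec:trace}, with $W=V$ near $\bar J$ and $W\ge G$ outside $J$. Then
$A_W=A_V$ and $B_W=B_V$ on $\T_F$.

Let $D$ be the space of functions in the domain of $\hat H$ which vanish near
the two ends of $J$. The Friedrichs extension of $\hat H|_D$ is a direct sum
$H^c=H^{\rm in}\oplus H^{\rm out}$, where $H^{\rm in}$ is the Dirichlet
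operator on $J$. Let $\lambda_l^c$ be the min-max values of $H^c$.

\begin{enumerate}
\item {\it Counting.} We use a standard consequence of the min-max principle.
If a semi-bounded symmetric operator has deficiency indices at most $n$, then
its self-adjoint extensions are semi-bounded, and the ranks of their spectral
projectors on $]-\infty,y[$ differ by at most $n$.

The minimal operator on $I\setminus\bar J$ is $\ge G$ and has indices at most
$4$. So the spectrum of $H^{\rm out}$ below $F$ consists of at most four
eigenvalues, which we call $e_i$. If $\hat H$ is the Friedrichs extension, its
quadratic form is $\int\hbar^2|u'|^2+V|u|^2$, so $H^{\rm out}\ge G$ and there
is no $e_i$.

Both $\hat H$ and $H^c$ extend the minimal operator on $I\setminus\partial J$,
whose indices are at most $6$. Hence $\hat H$, like $H^{\rm in}$, has
$O(\hbar^{-1})$ eigenvalues below $G$.

\item {\it Decay.} Let $\hat Hu=\lambda u$ with $\|u\|=1$ and $\lambda\le F$.
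For real $\theta\in C_o^\infty(\{V>F\})$, an integration by parts gives
\[ \hbar^2\|(\theta u)'\|^2+\int(V-\lambda)|\theta u|^2\,dx
=\hbar^2\|\theta'u\|^2~.\]
Thus $\|\theta u\|\le C_\theta\hbar\|\theta'u\|$ and
$\|(\theta u)'\|\le\|\theta'u\|$. Iterating with $\theta',\theta'',\dots$, we
see that $u$ is uniformly $O(\hbar^\infty)$ in $H^1$ on compact subsets of
$\{V>F\}$. By Step 1, the same holds for all unit vectors in the span of these
eigenfunctions.

\item {\it Comparison.} By min-max, $\lambda_l\le\lambda_l^c$. Suppose that
$\lambda_l\le F$, and take $\theta$ as above with $\theta=1$ near
$\partial J$. Multiplication by $1-\theta$ maps the span of the first $l$
eigenfunctions into $D$. On unit vectors, it changes $\|u\|^2$ and
$\langle\hat Hu,u\rangle$ by $O(\hbar^\infty)$, by Step 2. So
\[ \lambda_l\le\lambda_l^c\le\lambda_l+(1+|\lambda_l|)\,O(\hbar^\infty)~.\]
Since $f$ is constant near $-\infty$ and vanishes above $F$, we obtain
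\[ \Tr f(\hat H)=\Tr f(H^{\rm in})+\sum_if(e_i)+O(\hbar^\infty)~.\]
\end{enumerate}
The same argument applies to $K$, which has the same $H^{\rm in}$ and no
$e_i$. Hence $\Tr f(\hat H)=\Tr f(K)+\sum_if(e_i)+O(\hbar^\infty)$, and
(\ref{equ:trace}) follows from Theorem \ref{theo:trace}. \hfill$\square$

\section*{Appendix C: boundary states do not hide $B_V$}

We complete Section \ref{sec:read}. We already know that $A_V=A_{\tilde V}$.
By Section \ref{sec:abel}, this alone gives $\tilde E_0=E_0$ and
$\tilde\alpha=\alpha$ on $]E_0,F[$. By (\ref{equ:trace}) and
(\ref{equ:data}), for $f\in\T_F$,
\begin{equation}\label{equ:bd}
\sum_if(e_i)-\sum_if(\tilde e_i)
+\frac{\hbar}{24\pi}\bigl(B_V(f)-B_{\tilde V}(f)\bigr)=o(\hbar)~.
\end{equation}
Moreover,
\[ B_V(f)=\int_{E_0}^Ff'''\sigma\,dy\qquad\mbox{with}\qquad
\sigma(y)=\int_{E_0}^y\frac{\beta(t)\,dt}{\sqrt{y-t}}~.\]
The function $\sigma$ is smooth on $]E_0,E[$, since $\beta$ is smooth there
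and bounded near $E_0$. It suffices to prove that $\sigma=\tilde\sigma$ on
$]E_0,F[$.

Pass to a subsequence along which the numbers of $e_i$ and of $\tilde e_i$ are
constant, and each of them converges in $[-\infty,F]$. Let $S$ be the finite
set of limits. Take $f\in\T_F$ with $f'\in C_o^\infty(]E_0,F[\,\setminus S)$.
The difference of the two sums in (\ref{equ:bd}) is then eventually constant.
It tends to $0$, so it vanishes, and (\ref{equ:bd}) gives
$B_V(f)=B_{\tilde V}(f)$. Hence $(\sigma-\tilde\sigma)''=0$ outside $S$. By
smoothness, $\sigma-\tilde\sigma$ is affine on $]E_0,F[$.

By l'H\^opital's rule, $V'^2/(V-E_0)\to2V''(x_0)$ as $x\to x_0$. So both
ratios $s_\pm(y)/\sqrt{y-E_0}$ tend to $\kappa=\sqrt{2V''(x_0)}\ge0$ as
$y\to E_0$. This number is also the limit of $2/(\alpha(y)\sqrt{y-E_0})$, so
$\tilde\kappa=\kappa$. It follows that $\beta-\tilde\beta=o(\sqrt{y-E_0})$,
and therefore $\sigma-\tilde\sigma=o(y-E_0)$. An affine function with this
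property is zero. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, {\it Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}. Princeton University Press (1982).

\bibitem{CV2} Y. Colin de Verdi\`ere, Bohr-Sommerfeld rules to all orders.
{\it Ann. Henri Poincar\'e} 6 (2005), 925--936.

\bibitem{CV} Y. Colin de Verdi\`ere, A semi-classical inverse problem II:
reconstruction of the potential. arXiv:0802.1643 (2008).

\bibitem{CG} Y. Colin de Verdi\`ere and V. Guillemin, A semi-classical inverse
problem I: Taylor expansions. arXiv:0802.1605 (2008).

\bibitem{DH} K. Datchev and H. Hezari, Inverse problems in spectral geometry.
In {\it Inside Out II}, MSRI Publications 60; arXiv:1108.5755.

\bibitem{GW} V. Guillemin and Z. Wang, Semiclassical spectral invariants for
Schr\"odinger operators. {\it J. Differential Geom.} 91 (2012), 103--128;
arXiv:0905.0919.

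\bibitem{Gur} D. Gurarie, Semiclassical eigenvalues and shape problems on
surfaces of revolution. {\it J. Math. Phys.} 36 (1995), 1934--1944.

\bibitem{HS1} E. M. Harrell II and J. Stubbe, On trace identities and
universal eigenvalue estimates for some partial differential operators.
{\it Trans. Amer. Math. Soc.} 349 (1997), 1797--1809.

\bibitem{HS2} E. M. Harrell II and J. Stubbe, Universal bounds and
semiclassical estimates for eigenvalues of abstract Schr\"odinger operators.
arXiv:0808.1133 (2008).

\bibitem{Ka} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd
edition. Springer (1976).

\bibitem{LS} E. H. Lieb and B. Simon, The Thomas-Fermi theory of atoms,
molecules and solids. {\it Adv. Math.} 23 (1977), 22--116.

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics
IV: Analysis of Operators}. Academic Press (1978).

\bibitem{St} J. Stubbe, Universal monotonicity of eigenvalue moments and sharp
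Lieb-Thirring inequalities. arXiv:0810.1573 (2008).

\end{thebibliography}

\end{document}
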